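# A short proof of the asymmetric Doob inequalities of Hong, Junge and Parcet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show by an explicit formula that every martingale in the column Hardy space $H_p^c$, $1\le p\le 2$, is one $L_2$-martingale times one fixed column. This gives short proofs of both main theorems of Hong, Junge and Parcet, in their full ranges. The only martingale results we quote are the inequalities of Cuculescu and Pisier–Xu and Junge's symmetric Doob inequality.

## 1. The theorems

Let $(M,\tau)$ be a noncommutative probability space with a weak-$*$ dense filtration $(M_n)_{n\ge1}$ and conditional expectations $E_n$. Put $E_0=0$ and $D_n=E_n-E_{n-1}$. A martingale $x=(x_n)$ has differences $d_n=x_n-x_{n-1}$, where $x_0=0$. We identify $x\in L_p(M)$ with the martingale $(E_nx)$. Constants in $\lesssim$ depend only on the exponents and on $\theta$.

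Let $N=M\bar\otimes B(\ell_2)$, with trace $\hat\tau=\tau\otimes\mathrm{tr}$, and identify $M$ with the corner $M\otimes e_{11}$. Let $R_r$ and $C_r$ be the spaces of rows $a=\sum_j a_j\otimes e_{1j}$ and columns $b=\sum_j b_j\otimes e_{j1}$ in $L_r(N)$. Thus
$$\|a\|_r=\Big\|\Big(\sum_j a_ja_j^*\Big)^{1/2}\Big\|_r,\qquad \|b\|_r=\Big\|\Big(\sum_j b_j^*b_j\Big)^{1/2}\Big\|_r .$$
A row or column is *adapted* if its $j$-th entry lies in $L_r(M_j)$ for every $j$. Throughout, $1\le p\le2$ and
$$\frac1p=\frac12+\frac1q=\frac1w+\frac1s .$$

We recall the definitions of [HJP]. The Hardy space $H_p^c$ has norm $\|(\sum_n|d_n|^2)^{1/2}\|_p$. The maximal quasi-norms are
$$\|(x_n)\|_{L_p(\ell_\infty^\theta)}=\inf\Big\{\|g\|_{\frac p{1-\theta}}\,\sup_n\|u_n\|_\infty\,\|h\|_{\frac p\theta}:\ x_n=gu_nh\Big\},$$
$$\|(x_n)\|_{\Lambda_{p,\infty}(\ell_\infty^c)}=\sup_{\lambda>0}\ \inf\Big\{\lambda\,\tau(1-\pi)^{1/p}:\ \pi\in M\text{ a projection},\ \sup_n\|x_n\pi\|_\infty\le\lambda\Big\}.$$
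One writes $\ell_\infty^c$ for $\theta=1$ and $\ell_\infty^r$ for $\theta=0$.

For $1<p<2$ and $w,s\ge2$, let $H_{pw}^c=h_{pw}^c+h_{pw}^{1_c}$, where:

- $h_{pw}^c$ consists of the sums $\sum_j a_jb_j$ with $a\in R_w$, $E_ja_j=0$, and $b\in C_s$ adapted;
- $h_{pw}^{1_c}$ consists of the sums $\sum_j D_j(a_jb_j)$ with $a\in R_w$ and $b\in C_s$ arbitrary.

Each of these two spaces is normed by the infimum of $\|a\|_w\|b\|_s$. The series converge in $L_p$, by Lemma 5 below. All row spaces are defined by taking adjoints.

**Theorem A** [HJP]. *Let $1\le p\le2$ and $x\in H_p^c$. Then:*

1. $\|(x_n)\|_{L_p(\ell_\infty^\theta)}\lesssim\|x\|_{H_p^c}$ *for* $1-p/2<\theta<1$;
2. $\|(x_n)\|_{\Lambda_{p,\infty}(\ell_\infty^c)}\lesssim\|x\|_{H_p^c}$.

*The same holds for $H_p^r$, with $0<\theta<p/2$ and $\Lambda_{p,\infty}(\ell_\infty^r)$.*

**Theorem B** [HJP]. *Let $1<p<2$ and $w,s\ge2$, and let $\dagger$ be $r$ or $c$.*

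1. *$L_p(M)=H_{pw}^r+H_{pw}^c$ with equivalent norms, and $H_{pw}^\dagger\subset H_p^\dagger$ continuously.*
2. *If $w>2$, then $\|(x_n)\|_{L_p(\ell_\infty^\dagger)}\lesssim\|x\|_{H_{pw}^\dagger}$. In particular, every $x\in L_p(M)$ is a sum $x^r+x^c$ with $x^\dagger\in H_{pw}^\dagger\subset H_p^\dagger$ and $\|(E_nx^\dagger)\|_{L_p(\ell_\infty^\dagger)}\lesssim\|x\|_p$.*

Theorem A for $p=1$ is the noncommutative Davis inequality. The last assertion of Theorem B solves a problem of Defant and Junge [DJ]. Row statements follow from column statements by taking adjoints, so we prove only the latter.

### Earlier proofs

The proof of Theorem A in [HJP] starts from the Davis decomposition of $H_p^c$ into a conditioned part and a diagonal part [JM, P1, JP], and from an algebraic atomic description of each part [P2]. The diagonal part is split again. The pieces are then estimated separately, using the Hilbert-module maps of [J].

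The preliminary decompositions now have constructive proofs. See Junge–Perrin [JP] and Randrianantoanina–Wu–Xu [RWX] for the Davis decomposition, and Chen–Randrianantoanina–Xu [CRX] for the atoms. The shortest earlier route to Theorem A that I know combines these with [HJP, §1].

The proof of Theorem B in [HJP, §2] also introduces two families of mean oscillation spaces and a duality theorem for each. I know of no shorter earlier proof. Extensions to continuous time and to symmetric spaces appear in [HJP2] and [RWZ].

### What is new

The theorems are those of [HJP]. The contribution is a simpler proof, with three changes.

1. **One factorization of the whole martingale.** For one fixed filtration of $N$, with conditional expectations $\mathbb E_n$, every $x\in H_p^c$ can be written as
$$x_n=\mathbb E_n(A)\,B,\qquad A\in R_2,\quad B\in C_q,\quad \|A\|_2\|B\|_q\lesssim\|x\|_{H_p^c}.$$
This replaces the Davis decomposition and both atomic decomposition theorems. Conditioned square functions do not appear, and each maximal estimate is proved once.
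2. **No Hilbert modules.** Positivity of a $2\times2$ matrix suffices.
3. **No duality theory for Hardy spaces.** The spaces $H_{pw}^c$ are the images of a single bilinear map. The decomposition of $L_p$ follows from one application of the Riesz–Thorin theorem to that map. The three-case interpolation argument in [HJP] for the embedding of $h_{pw}^{1_c}$ into $L_p$ becomes the single line (5).

Several ideas are borrowed. Weighting by powers of the square function and summing by parts is classical [G]; noncommutative versions appear in [PX, BCPY, JP, RWX, CRX]. The triangular array in Proposition 2 is a factorization of the kind used for adapted sequences in [R]. From [HJP] I take the use of row-times-column products and matrix corners, the projection in the weak type estimate, the merging of atoms, and the idea of extrapolating across $w=2$.

## 2. Standard tools

We use Hölder's inequality, polar decomposition, the Kadison–Schwarz inequality, and operator monotonicity of $t^\gamma$ for $0\le\gamma\le1$. We also use that if $g,h\ge0$ and $h^2\le g^2$, then $h=ug=gu^*$ for a contraction $u$. The spaces $R_r$ and $C_r$ form complex interpolation scales, and truncations converge in them when $1\le r<\infty$ [PX].

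The following inequalities hold for any filtration of a semifinite algebra with trace-preserving conditional expectations. All of them are also used in [HJP].

- **Cuculescu** [C]. For $0\le z\in L_1$ and $t>0$, there is a projection $e$ such that $eE_n(z)e\le t$ for all $n$ and $\tau(1-e)\le\|z\|_1/t$.
- **Doob** [J]. For $1<r<\infty$ and $0\le z\in L_r$, there is $g$ such that $E_nz\le g$ for all $n$ and $\|g\|_r\lesssim\|z\|_r$. In dual form, $\|\sum_j E_jz_j\|_r\lesssim\|\sum_j z_j\|_r$ for $z_j\ge0$ and $1\le r<\infty$.
- **Burkholder–Gundy** [PX]. For $2\le r<\infty$, $\|x\|_{H_r^c}\lesssim\|x\|_r$. For $1<r<2$, $L_r$ is the sum of the row and column Hardy spaces, with equivalent norms.
- **Stein** [PX]. For $1<r<\infty$, the map $(z_j)\mapsto(E_jz_j)$ is bounded on $R_r$ and on $C_r$.

Theorem A needs only the first two. We also need a familiar form of the Cauchy–Schwarz inequality.

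**Lemma 1.** *Let $E$ be a trace-preserving conditional expectation on a semifinite algebra. Let $a\in L_\alpha$ and $b\in L_\beta$, with $2\le\alpha,\beta\le\infty$. There is a contraction $u$ in the range of $E$ such that*
$$E(ab)=E(aa^*)^{1/2}\,u\,E(b^*b)^{1/2}.$$
*In particular, $E(ab)=a'b'$, where $a',b'$ are in the range of $E$, $a'a'^*\le E(aa^*)$ and $b'=E(b^*b)^{1/2}$.*

*Proof.* Apply $E$ entrywise to the positive matrix $\binom{a}{b^*}\,(a^*\ \ b)$. The result is positive. Let $G_1,G_2$ be the rows of its square root. Then
$$G_1G_1^*=E(aa^*),\qquad G_2G_2^*=E(b^*b),\qquad G_1G_2^*=E(ab).$$
Write $G_i=(G_iG_i^*)^{1/2}v_i$ with $\|v_i\|\le1$, and take $u=v_1v_2^*$. ∎

## 3. Proof of Theorem A

For $a\in R_w$ and an adapted $b\in C_s$, let $T(a,b)$ be the martingale whose $k$-th difference is
$$D_k(a_1b_1+\dots+a_kb_k).$$
Summing over $k\le n$ gives
$$T(a,b)_n=\sum_{j\le n}\big(E_n(a_j)\,b_j-E_{j-1}(a_jb_j)\big).\tag{1}$$

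**Proposition 2.** *Let $1\le p<2$ and $\|x\|_{H_p^c}\le1$. Then $x=T(a,b)$ for some $a\in R_2$ and adapted $b\in C_q$ with $\|a\|_2\le2$ and $\|b\|_q\le2$.*

*Proof.* Put $S_0=0$ and $S_k=(1+\sum_{j\le k}|d_j|^2)^{1/2}$ for $k\ge1$. Then $\tau(S_k^p)\le2$, and $S_k^{2-p}$ increases with $k$. Define
$$b_j=\big(S_j^{2-p}-S_{j-1}^{2-p}\big)^{1/2},\qquad z_k=d_kS_k^{p-2},\qquad a_j=z_jb_j+\sum_{k>j}D_k(z_kb_j).$$
The column $b$ is adapted, and $\sum_{j\le k}b_j^2=S_k^{2-p}$. Since $(2-p)q/2=p$, we get $\|b\|_q^q=\sup_k\tau(S_k^p)\le2$.

Fix $k\ge1$, and let $X=S_k^{p/2}$ and $Y=S_{k-1}S_k^{p/2-1}$. Both lie in $L_2$, since $|Y|^2\le X^2$. We have
$$\begin{aligned}
\sum_{j\le k}\|z_kb_j\|_2^2=\|d_kS_k^{p/2-1}\|_2^2
&\le\|X\|_2^2-\|Y\|_2^2\\
&\le2\tau(S_k^p)-2\tau(S_{k-1}S_k^{p-1})\\
&\le2\tau(S_k^p)-2\tau(S_{k-1}^p).
\end{aligned}\tag{2}$$
The three inequalities use, in turn, $|d_k|^2\le S_k^2-S_{k-1}^2$, $\|X-Y\|_2^2\ge0$, and $S_k^{p-1}\ge S_{k-1}^{p-1}$.

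The terms defining $a_j$ are orthogonal in $L_2$, because $z_jb_j\in L_2(M_j)$. Summing (2) over $k$ therefore shows that these series converge and that $\sum_j\|a_j\|_2^2\le4$.

Finally, $D_k(a_j)=D_k(z_kb_j)$ for $j<k$, and $E_k(a_k)=z_kb_k$. As $b$ is adapted, it follows that $D_k(a_jb_j)=D_k(z_kb_j^2)$ for all $j\le k$. So the $k$-th difference of $T(a,b)$ is $D_k(z_kS_k^{2-p})=d_k$. ∎

Now let time and matrix size grow together. Consider the filtration
$$N_n=M_n\bar\otimes(\mathbb M_{2n}\oplus\ell_\infty)\subset N,$$
where $\mathbb M_{2n}$ acts on the first $2n$ coordinates and $\ell_\infty$ acts diagonally on the others. Let $\mathbb E_n$ be the conditional expectation onto $N_n$. On a row, $\mathbb E_n$ applies $E_n$ to the first $2n$ entries and deletes the rest. On the corner $M$ it agrees with $E_n$.

**Proposition 3.** *Let $2\le w,s<\infty$, let $a\in R_w$, and let $b\in C_s$ be adapted. There are $A\in R_w$ and $B\in C_s$ with $\|A\|_w\lesssim\|a\|_w$ and $\|B\|_s\lesssim\|b\|_s$ such that*
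$$T(a,b)_n=\mathbb E_n(A)\,B\qquad\text{for all }n.$$

*Proof.* Put $a_1'=b_1'=0$. For $j\ge2$, write $E_{j-1}(a_jb_j)=a_j'b_j'$ as in Lemma 1. The dual Doob inequality in $L_{w/2}$ and $L_{s/2}$ gives $\|a'\|_w\lesssim\|a\|_w$ and $\|b'\|_s\lesssim\|b\|_s$. Set
$$A=(a_1,-a_1',a_2,-a_2',\dots),\qquad B=(b_1,b_1',b_2,b_2',\dots)^{\mathsf T}.$$
Since $E_na_j'=a_j'$ for $j\le n$, the product $\mathbb E_n(A)B$ is the right side of (1). ∎

**Proposition 4.** *Let $2\le w<\infty$. Suppose that $x_n=\mathbb E_n(A)B$ is a martingale, where $A\in R_w$ and $B\in C_s$ have norm at most $1$.*

(a) *If $1-p/w<\theta\le1$ and $(w,\theta)\ne(2,1)$, then $\|(x_n)\|_{L_p(\ell_\infty^\theta)}\lesssim1$.*

(b) *If $w=2$, then $\|(x_n)\|_{\Lambda_{p,\infty}(\ell_\infty^c)}\le2^{1/p}$.*

(c) $\|x\|_{H_p^c}\lesssim1$.

*Proof.* (a) Put $\alpha=p/(1-\theta)$ and $1/\beta=1/w-1/\alpha$. The hypotheses give $2<\alpha\le\infty$ and $2<\beta<\infty$. By polar decomposition, $A=UV$, where
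$$U=(AA^*)^{w/(2\alpha)}\in L_\alpha(M),\qquad V\in R_\beta,$$
and both have norm at most $1$. If $\alpha=\infty$, we take $U=1_M$ and $V=A$.

Doob's inequality in $L_{\alpha/2}(M)$ and $L_{\beta/2}(N)$ gives positive $g\in L_\alpha(M)$ and $H\in L_\beta(N)$, of norm $\lesssim1$, such that
$$E_n(U^2)\le g^2,\qquad \mathbb E_n(V^*V)\le H^2\qquad\text{for all }n.$$
If $\alpha=\infty$, we take $g=1_M$. By Lemma 1, $\mathbb E_n(A)=gu_nH$ with contractions $u_n\in N$.

Let $HB=vh$ be the polar decomposition of the column $HB$. Since $1/\beta+1/s=\theta/p$, its modulus $h$ lies in $L_{p/\theta}(M)$ and has norm $\lesssim1$. The required factorization in $M$ is
$$x_n=g\,(e_{11}u_nv\,e_{11})\,h.$$

(b) Fix $\lambda>0$. Apply Cuculescu's inequality to $A^*A$ at level $\lambda^p$. Since $|\mathbb E_nA|^2\le\mathbb E_n(A^*A)$, we obtain a projection $e\in N$ with
$$\sup_n\|\mathbb E_n(A)e\|_\infty\le\lambda^{p/2},\qquad\hat\tau(1-e)\le\lambda^{-p}.$$
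The right support $\rho$ of the column $(1-e)B$ lies in $M$. It is equivalent to the left support, which is at most $1-e$. Hence $\tau(\rho)\le\lambda^{-p}$.

The projection $f=\chi_{[0,\lambda^{p/q}]}(|B|)$, taken in $M$, satisfies $\tau(1-f)\le\lambda^{-p}$ by Chebyshev's inequality. (If $q=\infty$, then $f=1$.) Put $\pi=f\wedge(1-\rho)$. Then $\tau(1-\pi)\le2\lambda^{-p}$ and $B\pi=eBf\pi$, so
$$\|x_n\pi\|_\infty\le\|\mathbb E_n(A)e\|_\infty\|Bf\|_\infty\le\lambda^{p/2+p/q}=\lambda.$$

(c) Let $\Sigma$ be the column square function of the martingale $(\mathbb E_nA)$. Then $\sum_n|d_n|^2=B^*\Sigma^2B$. By Hölder and Burkholder–Gundy, $\|x\|_{H_p^c}=\|\Sigma B\|_p\le\|\Sigma\|_w\lesssim1$. ∎

**Proof of Theorem A.** For $p<2$, Propositions 2 and 3 give $x_n=\mathbb E_n(A)B$ with $\|A\|_2\|B\|_q\lesssim\|x\|_{H_p^c}$. For $p=2$ we have $H_2^c=L_2(M)$, and we take $A=x$ and $B=1_M$. Apply Proposition 4(a) and (b) with $w=2$. ∎

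## 4. Proof of Theorem B

Fix $1<p<2$, so that $2<q<\infty$. For $p<w\le q$, that is, for $2\le s<\infty$, put
$$K_w=\{T(a,b):\ \|a\|_w\le1,\ \|b\|_s\le1,\ b\text{ adapted}\}.$$
The range of Theorem B is $2\le w\le q$. We will also use one value of $w$ below $2$.

**Lemma 5.** *Let $p<w\le q$, $a\in R_w$ and $b\in C_s$. Both series in*
$$\sum_j(a_j-E_ja_j)\,b_j+\sum_jD_j(a_jb_j)\tag{3}$$
*converge in $L_p$, with norms $\lesssim\|a\|_w\|b\|_s$. If $b$ is adapted, then (3) equals $T(a,b)$. In particular, $K_w$ is bounded in $L_p$.*

*Proof.* It suffices to prove the bounds for finite sums, since they then make both series Cauchy. The first sum is bounded by the inequalities of Hölder and Stein.

For the second, let $\Delta=\sum_jb_j\otimes e_{jj}$. Then $\Delta\Delta^*$ is the diagonal part of $bb^*$. Taking the diagonal part is contractive on $L_{s/2}(N)$, so
$$\|\Delta\|_s\le\|b\|_s.\tag{4}$$
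By Burkholder–Gundy, Stein (for $E_j$ and for $E_{j-1}$), Hölder and (4),
$$\Big\|\sum_jD_j(a_jb_j)\Big\|_p\lesssim\|(D_j(a_jb_j))_j\|_{R_p}\lesssim\|(a_jb_j)_j\|_{R_p}=\|a\Delta\|_p\le\|a\|_w\|b\|_s.\tag{5}$$

If $b$ is adapted, the two $j$-th terms of (3) add up to $a_jb_j-E_{j-1}(a_jb_j)$. Applying $E_n$ and summing over $j$ gives (1). ∎

**Lemma 6.** *Let $2\le w\le q$. Then $K_w$ is closed under finite and countable convex combinations. Moreover, for some $c=c(p,w)$,*
$$c^{-1}K_w\subset\{x:\|x\|_{H_{pw}^c}<1\}\subset cK_w.$$

*Proof.* Let $\lambda_i>0$ sum to $1$. Let $\|a^i\|_w\le1$ and $\|b^i\|_s\le1$, with $b^i$ adapted. Give $\ell_\infty(M)$ the trace $(m^i)\mapsto\sum_i\lambda_i\tau(m^i)$. The conditional expectation onto the constant sequences is then $(m^i)\mapsto\sum_i\lambda_im^i$. For each $j$, Lemma 1 gives
$$\sum_i\lambda_ia_j^ib_j^i=a_jb_j,\qquad a_ja_j^*\le\sum_i\lambda_ia_j^i(a_j^i)^*,\qquad b_j=\Big(\sum_i\lambda_i|b_j^i|^2\Big)^{1/2}.$$
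So $b$ is adapted. The triangle inequality in $L_{w/2}$ and $L_{s/2}$ gives $\|a\|_w\le1$ and $\|b\|_s\le1$. Comparing martingale differences, we find $\sum_i\lambda_iT(a^i,b^i)=T(a,b)\in K_w$.

The first inclusion follows from (3) and Stein's inequality. For the second, by convexity it suffices to treat the two summands of $H_{pw}^c$ separately.

Suppose $x=\sum_ja_jb_j$ with $E_ja_j=0$ and $b$ adapted. Then the second sum in (3) vanishes, so $x=T(a,b)$.

Suppose $x=\sum_jD_j(a_jb_j)$. Write $E_j(a_jb_j)=a_j'b_j'$ as in Lemma 1. Both $a'$ and $b'$ are adapted, and the dual Doob inequality gives $\|a'\|_w\|b'\|_s\lesssim\|a\|_w\|b\|_s$. For this pair the first sum in (3) vanishes, so $x=T(a',b')$. ∎

**Proof of Theorem B.** Let $2\le w\le q$. By Lemma 6 and Proposition 3, every $x\in H_{pw}^c$ satisfies $x_n=\mathbb E_n(A)B$ with $\|A\|_w\|B\|_s\lesssim\|x\|_{H_{pw}^c}$. Proposition 4(c) gives $H_{pw}^c\subset H_p^c$. For $w>2$, Proposition 4(a) with $\theta=1$ gives the maximal inequality. Lemmas 5 and 6 give $H_{pw}^r+H_{pw}^c\subset L_p$.

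It remains to decompose $L_p$. By Lemma 6, it suffices to show that
$$L=\{x+z^*:\ x,z\in K_w\}$$
contains a ball of $L_p$ about $0$ whose radius depends only on $p$ and $w$. Let $p'$ be the conjugate exponent of $p$. For $y\in L_{p'}(M)$ and $p<t\le q$, put
$$\nu_t(y)=\sup_{x\in K_t}|\tau(xy)|.$$
By Burkholder–Gundy and Proposition 2, each element of the unit ball of $L_p$ has the form $x+z^*$, with $x$ and $z$ in a fixed multiple of $K_2$. Hence
$$\|y\|_{p'}\lesssim\nu_2(y)+\nu_2(y^*).\tag{6}$$

Consider the bilinear form
$$(a,b)\longmapsto\tau\big(T(a,(E_jb_j)_j)\,y\big)\qquad\text{on }R_t\times C_{s(t)},\quad\text{where }\frac1{s(t)}=\frac1p-\frac1t.$$
By Stein's inequality, its norm is equivalent to $\nu_t(y)$. Put $t_0=(p+2)/2<2$, and choose $\eta\in(0,1]$ with $1/2=\eta/w+(1-\eta)/t_0$. The bilinear Riesz–Thorin theorem [BL, Theorem 4.4.1], followed by Lemma 5 at $t_0$, gives
$$\nu_2(y)\lesssim\nu_w(y)^\eta\,\nu_{t_0}(y)^{1-\eta}\lesssim\nu_w(y)^\eta\,\|y\|_{p'}^{1-\eta}.$$
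Insert this into (6), for both $y$ and $y^*$, and cancel $\|y\|_{p'}^{1-\eta}$. We obtain $\delta=\delta(p,w)>0$ such that, for every $y\in L_{p'}(M)$,
$$\delta\|y\|_{p'}\le\nu_w(y)+\nu_w(y^*)=\sup_{x\in L}\operatorname{Re}\tau(xy).$$

Since $L$ is convex, the Hahn–Banach theorem shows that its closure contains the ball of radius $\delta$. So if $\|x\|_p\le\delta$, there is $x^{(0)}\in L$ with $\|x-x^{(0)}\|_p\le\delta/2$. Iterating gives $x=\sum_{i\ge0}2^{-i}x^{(i)}$ with every $x^{(i)}\in L$. By the first assertion of Lemma 6, $x\in2L$. Thus $L$ contains the ball of radius $\delta/2$.

This proves part 1. The last assertion of part 2 follows from it and the maximal inequality. Taking $w=q$ there gives constants that depend only on $p$. ∎
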